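\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\B}{\mathrm B}
\newcommand{\tO}{\widetilde O}
\newcommand{\dist}{\operatorname{dist}}

\title{How Fast Can Three Finite Memory Scouts\\ Explore an Infinite Space?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A few \emph{scouts}, each a probabilistic finite automaton, walk synchronously on $\Z^d$ and exchange information only when they occupy the same point. Cohen, Emek, Louidor and Uitto proved that two scouts cannot give every point of $\Z^2$ a finite mean hitting time. Three scouts are known to suffice in every dimension, but for $d\ge3$ the known three-scout protocols come only with exponential time bounds. We determine the optimal exponent for three scouts. A point at distance $D$ can be hit in mean time $O(D^{\max\{d,2d-4\}+\varepsilon})$ for every $\varepsilon>0$, and no protocol achieves a smaller exponent than $\max\{d,2d-4\}$. For deterministic scouts the optimal exponent is $2d-2$. In particular, the least possible number of scouts can explore in polynomial time, which answers a question of Brandt, Portmann and Uitto.
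\end{abstract}

\section{Introduction}

\paragraph{Model and Contribution.}
We work in the model of Cohen, Emek, Louidor and Uitto~\cite{CELU}. A team of scouts starts at the origin of $\Z^d$. Each scout has a state from a finite set, and the initial states may differ. In every time step, each scout reads its own state and the set of states of the other scouts at its grid point. Based on this alone, and independently of the others, it draws a new state and a step in $\{-1,0,1\}^d$. The initial states and this rule form a \emph{protocol}, which is \emph{deterministic} if no draw is random. We write $X^i_t$ for the position of scout $i$ at time $t$, and $H_x$ for the first time at which some scout is at $x$. Distances are measured in the $\ell^\infty$ norm, and $\B_R=\{x\in\Z^d:\|x\|\le R\}$.

The main theorem of~\cite{CELU} says that, for $d\in\{1,2\}$, at least $d+1$ scouts are needed to make every $\E H_x$ finite. Its conjectured extension to $d\ge3$ is false: three scouts suffice in every dimension~\cite{DNOP}, even deterministic ones~\cite{BPU}. Thus three is the least possible number for every $d\ge2$, and it remains to ask how small three scouts can make the hitting times. Counting points gives the lower bound $\Omega(\|x\|^d)$ for most $x$. For $d\ge3$ the known upper bounds are exponential in $\|x\|$, and Brandt, Portmann and Uitto~\cite{BPU} ask whether polynomial time is possible with the optimal number of scouts. We find the correct exponent, which is
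\[
\gamma(d):=\max\{d,\,2d-4\}.
\]

\begin{thmA}
Let $d\ge2$ and $\varepsilon>0$.
\begin{enumerate}
\item[(a)] For every protocol with three scouts on $\Z^d$, the average of $\bbP(H_x\le R^{\gamma(d)-\varepsilon})$ over $x\in\B_R$ tends to $0$ as $R\to\infty$. In particular, $\E H_x\ge\frac12R^{\gamma(d)-\varepsilon}$ for all but $o(R^d)$ points of $\B_R$.
\item[(b)] Some protocol with three scouts on $\Z^d$ has $\E H_x=O(\|x\|^{\gamma(d)+\varepsilon})$.
\end{enumerate}
\end{thmA}

\begin{thmB}
Let $d\ge2$ and $\varepsilon>0$. Every deterministic protocol with three scouts on $\Z^d$ has $\max_{x\in\B_R}H_x=\Omega(R^{2d-2})$, and some such protocol has $H_x=O(\|x\|^{2d-2+\varepsilon})$.
\end{thmB}

So three scouts can approach the counting bound exactly when $d\le4$, and randomness lowers the exponent for every $d\ge3$. The theorems determine exponents only. We do not know whether the terms $\varepsilon$ can be removed.

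The following heuristic explains the exponents. Three scouts can store a number $n$ as a distance. An operation on this number takes about $n$ steps, during which the scouts sweep a line. Deterministic scouts need a new value of $n$ for each of the $R^{d-1}$ lines that cover $\B_R$, so they take $R^{2d-2}$ steps. Random scouts can also shift the whole team without recording the shift. These shifts form a random walk, which has about $R^2$ positions in the ball. Hence $R^{d-3}$ values of $n$ suffice, and the time becomes $R^{d-1}\cdot R^{d-3}$. Most of our work goes into showing that no other use of randomness does better.

\paragraph{Related Work.}
Collaborative search on the grid was studied by Feinerman et al.~\cite{FKLS}. Emek et al.~\cite{ELSUW} asked how few finite automata can carry it out, and gave three-scout protocols for $\Z^2$. The matching lower bound for random scouts is the theorem of~\cite{CELU}, and the bound for deterministic semi-synchronous scouts is due to Brandt, Uitto and Wattenhofer~\cite{BUW}. From~\cite{CELU} we take the view of a lone scout as a random walk, and the observation that scouts who must meet again are confined to the neighborhoods of lines.

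Dobrev et al.~\cite{DNOP} disproved the conjecture of~\cite{CELU} by storing a stack in the distance between two scouts. They also obtained polynomial time with five scouts, and showed that three deterministic scouts in $\Z^3$ must travel to distance $\Omega(R^{3/2})$. The closest work to ours is that of Brandt, Portmann and Uitto~\cite{BPU}, who explore $\Z^d$ with three deterministic scouts in exponential time, and with four in time $O(\|x\|^{2d})$. We know of no earlier time lower bound for three scouts beyond the counting bound.

Our protocols use several known devices. The arithmetic on a distance comes from~\cite{DNOP,BPU}, and appears earlier in the work of Salo and T\"orm\"a~\cite{ST} on multihead automata. Reading a counter without destroying it, by exchanging its prime factors, is the technique of~\cite{BPU} and goes back to Minsky~\cite{Minsky}. The path that the scouts follow is a substitution curve of the kind studied by Dekking~\cite{Dekking}. Comparing two numbers by racing two rare events is an idea of Freivalds~\cite{Freivalds}.

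\paragraph{Paper Organization.}
Section~\ref{s:lower} proves the lower bound in Theorem~A, using random walk estimates that are collected in Section~\ref{s:rw}. The matching protocols are built in Section~\ref{s:upper}. Theorem~B, which is simpler, is derived in Section~\ref{s:det}.

\section{A Lower Bound for Three Scouts on $\Z^d$}\label{s:lower}

This section is devoted to the following bound on the explored part of a ball.

\begin{theorem}\label{t:lower}
For every protocol with three scouts on $\Z^d$ and every $\eta\in(0,\frac1{10})$ there is $C<\infty$ such that, for all $R\ge2$ and $T\ge R^4$,
\[
\sum_{x\in\B_R}\bbP(H_x\le T)\le CR^2\,T^{1/2+3\eta}.
\]
\end{theorem}

Theorem~A(a) follows. For $d\le4$ it holds because at most $3(t+1)$ points are hit by time $t$. For $d\ge5$ we may assume $\varepsilon\le1$. Taking $T=R^{2d-4-\varepsilon}$ and $\eta$ small makes the right side $o(R^d)$.

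Section~\ref{s:top} reduces Theorem~\ref{t:lower} to four propositions, which are proved in Sections~\ref{s:linked}--\ref{s:costly}.

\subsection{Top Level Proof}\label{s:top}

Constants in this section may depend on the protocol and on $\eta$, and we may assume that $T$ is large. We let the process \emph{die} at each step with probability $1/T$, independently of everything else. It survives $T$ steps with probability bounded below, so it is enough to bound the expected number of points of $\B_R$ that are hit before death.

Put $L=(\log T)^2$. The notation $\tO$ hides powers of $L$, and \emph{w.h.p.} means with failure probability $T^{-\omega(1)}$. The lifetime is at most $TL$ w.h.p., and $|\B_R|\le T^d$, so failures of this kind can be ignored throughout. We will also use a standard consequence of the Markov property: a count whose expected future increase is at most $m\ge1$ from every state is $\tO(m)$ w.h.p.

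\medskip\noindent\emph{Free motion.}
A scout is \emph{alone} if no other scout is at its point. It then moves \emph{freely}, driven by a fixed finite Markov chain on its states. The scout is \emph{settled} if its state is recurrent for this chain. W.h.p., a scout that has been alone for $L$ steps is settled. Its recurrent class has a \emph{drift} $v$, the long-run displacement per step. It also has a \emph{noise space} $N$, spanned by the vectors $(\text{displacement})-(\text{length})\,v$ of its cycles. Up to a bounded error, the scout moves with velocity $v$ and diffuses within $N$ (Lemma~\ref{l:facts}). It is \emph{rigid} if $N=\{0\}$.

A \emph{thick} line or plane is a bounded neighborhood of a line or plane. A settled scout with $\dim N\le1$ either stays in a thick line or has nonzero drift. Therefore
\begin{equation}\label{e:line}
\text{w.h.p., a scout with $\dim N\le1$ reaches $\tO(R)$ points of $\B_R$ before its next meeting.}
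\end{equation}

The \emph{gap} $X^i-X^j$ of two settled free scouts has drift $v_i-v_j$ and noise space $N_i+N_j$. Let $E_{ij}=\R(v_i-v_j)+N_i+N_j$. The distance from the gap to $E_{ij}$ varies by less than some constant $C_0$. The two scouts are \emph{linked} if $E_{ij}$ is a line, the gap is within $C_0$ of it, and $\langle X^i-X^j,v_i-v_j\rangle\le0$. The link is \emph{ballistic} if $v_i\ne v_j$, and \emph{diffusive} otherwise.

Fix a constant $L_0$, much larger than $C_0$ and large enough for Lemmas~\ref{l:facts} and~\ref{l:avoid}. Two scouts are \emph{near} if their distance is at most $L_0$. Linked scouts that move freely become near almost surely. A \emph{phase} is the interval between two consecutive times at which some pair is near.

\medskip\noindent\emph{Shapes and costs.}
The \emph{shape} of a configuration consists of the states, together with the positions up to a common translation. A \emph{pair shape} is the same notion for two scouts. A \emph{$k$-epoch} is a maximal interval during which scout $k$ is alone. During it, the other two scouts form a two-scout process that is independent of $k$. The \emph{$k$-cost} of a shape is $T$ times the probability that the process started from it dies during the current $k$-epoch. It is zero if $k$ is not alone.

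In every shape that has a near pair, fix one such pair and call the remaining scout $k$ the \emph{third} scout. The shape is \emph{cheap} if its $k$-cost is less than $\sqrt T/R$, and \emph{costly} otherwise.

\medskip\noindent\emph{Classifying the visits.}
For each $x\in\B_R$ that is hit before death, fix a scout $i$ that is at $x$ at time $H_x$, and call this the \emph{visit} to $x$. The visit is \emph{crowded} if some two scouts are then within distance $L^{10}$. At any other visit all scouts are settled w.h.p. A configuration of settled scouts with no near pair is \emph{slack} if it has no ballistic link and at most one diffusive link. A visit is \emph{ordinary} if it is not crowded, the configuration is not slack, and $\dim N_i\le1$.

\begin{proposition}\label{p:linked}
The expected number of visits that are not ordinary is $\tO(R^2T^{1/2+2\eta})$.
\end{proposition}

One kind of ordinary visit needs its own argument. We speak of a \emph{shuttle} visit if $\dim N_i=1$, $v_i\notin N_i$, and the other two scouts are rigid with a common drift $v$ such that $v_i-v\in N_i$.

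\begin{proposition}\label{p:shuttle}
The expected number of shuttle visits is $\tO(R^2\sqrt T)$.
\end{proposition}

The remaining visits are sorted by the shape in which their phase ends.

\begin{proposition}\label{p:cheap}
The expected number of ordinary visits, other than shuttle visits, in phases that end in a cheap shape is $\tO(R^2\sqrt T)$.
\end{proposition}

\begin{proposition}\label{p:costly}
The expected number of ordinary visits in phases that end in a costly shape is $\tO(R^2T^{1/2+\eta})$.
\end{proposition}

Only the phase in which the process dies is left, and by~\eqref{e:line} it contains $\tO(R)$ ordinary visits. Adding the bounds proves Theorem~\ref{t:lower}.

\subsection{Shapes and Their Costs}

\begin{lemma}\label{l:shape}
Fix a shape $s$, a scout $i$, an orthogonal projection $\pi$ of $\R^d$, and a tiling of its range by unit cubes. In any given ball of radius $\rho\ge1$, the expected number of cubes that contain $\pi(X^i_t)$ at some time $t$ before death with shape $s$ is $O(\rho^2)$, uniformly in $s$. The same holds for processes with one or two scouts.
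\end{lemma}

\begin{proof}
The positions at the successive occurrences of $s$ form a killed random walk, so Lemma~\ref{l:range} applies.
\end{proof}

In particular, any scout reaches $O(R^2)$ points of $\B_R$ in expectation before its next meeting.

\begin{lemma}\label{l:cost}
Let $1\le M\le T/4$. The expected number of $k$-epochs that contain a shape of $k$-cost at least $M$ is at most $T/M$. Each pair shape of the two other scouts extends to only $O(M)$ shapes of $k$-cost less than $M$.
\end{lemma}

\begin{proof}
The first claim holds because the process dies only once. For the second, fix the state of $k$, and run $k$ and the pair independently for $4M$ steps. In each outcome, only $O(M)$ initial offsets of $k$ would produce a meeting with the pair. Hence all but $O(M)$ offsets leave $k$ alone for $4M$ steps with probability at least $\frac12$. Death occurs within $4M$ steps with probability at least $2M/T$.
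\end{proof}

In particular, there are $O(\sqrt T/R)$ cheap shapes.

\subsection{The Scouts Must Stay Linked}\label{s:linked}

\begin{lemma}\label{l:wide}
If all scouts are settled, no two are within distance $L^{10}$, and $\dim N_k\ge2$, then the $k$-cost is at least $cT^{1/2-2\eta}$.
\end{lemma}

\begin{proof}
It suffices to show that, in the absence of death, $k$ stays alone for $T/4$ steps with probability at least $cT^{-1/2-2\eta}$. Scout $k$ is linked to neither of the other scouts $p,q$. If these two are not ballistically linked, the configuration is slack and Lemma~\ref{l:avoid} gives the claim.

Suppose then that they are ballistically linked, at distance $\rho>L^{10}$. Let $\sigma$ be the time at which they become near under free motion. Then $\sigma\ge\rho/4$, and $\sigma\le C\rho$ except with probability $e^{-c\rho}$. Apply Lemma~\ref{l:avoid} to the two pairs that contain $k$. It shows that $k$ stays alone until time $\min\{\sigma,T\}$ with probability at least $c\min\{\rho,T\}^{-\eta}$. This settles the case $\rho\ge T$.

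Let $\rho<T$. By Lemma~\ref{l:facts}(ii), $X^k_\sigma-X^p_\sigma$ is within $L$ of a given line with probability $O(L/\sqrt\rho)=o(\rho^{-\eta})$. Fix a finite family of lines through the origin, to be specified below. With probability at least $cT^{-\eta}$, scout $k$ remains alone until $p$ and $q$ are near, and $X^k-X^p$ is then farther than $L$ from all these lines. From there, two cases are possible.

Suppose that the pair can reach a pair shape in which the two are settled, not near, and not ballistically linked. Then a path of bounded length leads to a slack configuration, and Lemma~\ref{l:avoid} finishes the proof.

Otherwise the intervals between near configurations of the pair have exponential tails, and a path of bounded length leads to a recurrent near pair shape. Let $v^*$ be the long-run velocity of the pair from there. Only finitely many values of $v^*$ can arise, and for each of them we include in our family a line containing $v^*-v_k$. There is then a unit linear functional $\lambda$ with $\lambda(v^*-v_k)=0$ and $\lambda(X^k-X^p)\ge cL$. Observe $\lambda(X^k-X^p)$ whenever the pair shape and the state of $k$ both return to their current values. This gives a centered random walk, and the return times have exponential tails. With probability at least $c/\sqrt T$ the walk stays at or above its starting point for $T$ steps. W.h.p.\ each of the first $T$ return times is less than any prescribed constant multiple of $L$. On both events, $k$ stays alone for $T$ steps.
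\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:linked}]
Consider first the visits at which the two scouts other than $k$ are within distance $L^{10}$. There are $\tO(1)$ such pair shapes. By Lemma~\ref{l:cost} they extend to $\tO(\sqrt T)$ shapes of $k$-cost less than $\sqrt T$. By Lemma~\ref{l:shape}, each of these accounts for $O(R^2)$ visits. Their other extensions occur in at most $\sqrt T$ of the $k$-epochs, in expectation. In such an epoch, starting from the first occurrence, apply Lemma~\ref{l:shape} to scout $k$ and to each of the $\tO(1)$ pair shapes. This gives $\tO(R^2)$ visits per epoch. Hence there are $\tO(R^2\sqrt T)$ crowded visits in expectation.

By Lemma~\ref{l:avoid}, from a slack configuration the process dies before the next meeting with probability at least $cT^{-1/2-\eta}$. Thus $O(T^{1/2+\eta})$ of the intervals between meetings contain a slack configuration, in expectation. Each contributes $O(R^2)$ visits from that moment on.

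Finally, by Lemmas~\ref{l:cost} and~\ref{l:wide}, uncrowded visits by a scout $i$ with $\dim N_i\ge2$ occur in $O(T^{1/2+2\eta})$ of the $i$-epochs. Each of these again contributes $O(R^2)$ visits.
\end{proof}

\subsection{A Shuttle Loses Track of the Origin}

\begin{proof}[Proof of Proposition~\ref{p:shuttle}]
Fix $i$, and consider a phase with a shuttle visit by $i$. The gap between the two rigid scouts changes by $O(L)$ during the phase, so they were not near at its start. Hence $i$ was near one of them. Call that one $p$ and the other $q$, and fix these roles as well.

Let $s$ be the shape at the first time in the phase at which $\|X^i-X^p\|>L^2$. Call the rest of the phase a \emph{trial} from $s$. W.h.p.\ all scouts are settled in $s$. Moreover, if $v_i\ne v$, then w.h.p.\ $i$ is drifting away from $p$, with $\langle X^i-X^p,v_i-v\rangle>L$ throughout the trial. The configuration at the visit is not slack. So $i$ is then linked to $q$, and if $v_i=v$ it is also linked to $p$. In particular, $X^q-X^i$ stays within $2C_0$ of $N_i$, and so does $X^p-X^i$ if $v_i=v$.

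We restrict attention to shapes $s$ with these properties. Let $n(s)\ge L^{10}/2$ be the distance from $i$ to $q$. For each $n$, there are $\tO(1)$ shapes with $n(s)=n$. Let $K_s$ be the number of trials from $s$, and $\delta_s$ the probability of death during such a trial. Trials are disjoint, so $\sum_s\delta_s\E K_s\le1$. We claim that
\begin{equation}\label{e:delta}
\delta_s\ge c\min\{n(s),\sqrt T\}/(LT).
\end{equation}
If $v_i\ne v$, the trial lasts $n(s)/4$ steps with probability at least $\frac12$. If $v_i=v$, put $t=\min\{n(s)^2/L^2,T\}$. By Lemma~\ref{l:facts}, $i$ stays away from $p$ for $t$ steps with probability at least $c/\sqrt t$, and w.h.p.\ it does not approach $q$ in that time. Both cases give~\eqref{e:delta}.

Next we find two paths of bounded length and positive probability, neither extending the other, that lead from $s$ to the same shape but to different positions. Let $u$ be a primitive integer vector spanning $N_i$. At its current state, $i$ has two cycles of a common length $\ell$, with displacements $\ell v+\alpha u$ and $\ell v+\beta u$ for integers $\alpha\neq\beta$. We may choose $\ell$ so that $p$ and $q$ also have cycles of length $\ell$, whose displacement must be $\ell v$. For a large constant $m_0$, let one path use $m_0$ cycles of each kind, and the other $m_0+\beta$ of the first kind and $m_0-\alpha$ of the second. Let them begin with cycles of different kinds. The final positions differ by $w=(\beta-\alpha)\ell v$, which is not in $N_i$.

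Except with probability $\bbP(K_s\ge1)e^{-cm}$, if the $m$-th trial from $s$ occurs, then at least $c(m-1)$ of the earlier ones began with one of these two paths. Condition on everything except which of the two was used each time. The $m$-th trial then starts at a fixed point plus $Jw$, where $J$ is binomial and takes each value with probability $O(m^{-1/2})$.

After $t$ steps of this trial, $i$ has moved by $tv+\xi_tu+O(1)$ for some real $\xi_t$. It can be in $\B_R$ only if $\xi_t$ lies in an interval of length $O(R)$ that does not depend on $J$, and then only for $O(R)$ values of $J$. The expected time that $\xi_t$ spends in the interval during the trial is $\tO(R)$. This follows from Lemma~\ref{l:facts}(i) if $v_i\ne v$, and from Lemma~\ref{l:facts}(iii) if $v_i=v$. Hence the expected number of visits by $i$ in trials from $s$ is at most
\[
\tO(R^2)\sum_{m\ge1}\Big(\frac{\bbP(K_s\ge m)}{\sqrt m}+\bbP(K_s\ge1)e^{-cm}\Big)\le\tO(R^2)\sqrt{\E K_s}.
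\]
By the Cauchy--Schwarz inequality and~\eqref{e:delta},
\[
\sum_{n(s)\le\sqrt T}\sqrt{\E K_s}\le\Big(\sum_{n(s)\le\sqrt T}\frac1{\delta_s}\Big)^{1/2}=\tO(\sqrt T).
\]
Again by~\eqref{e:delta}, the expected number of trials with $n(s)>\sqrt T$ is $\tO(\sqrt T)$. Each of them has $\tO(R)$ visits by~\eqref{e:line}.
\end{proof}

\subsection{Cheap Shapes Cannot Cover Much}

A noisy scout can reach many points from a single shape. The next lemma shows that, outside the shuttle case, its noise also spreads out the shape at the end of the phase.

\begin{lemma}\label{l:spread}
There is a constant $C_1$ with the following property. Start from the configuration at an ordinary visit by $i$ that is not a shuttle visit, with $\dim N_i=1$ and $v_i\notin N_i$. Let $\sigma$ be the remaining length of the phase. For every shape $s$ of diameter greater than $C_1$ and every $1\le t\le T$,
\[
\bbP(\sigma\ge t\text{ and the phase ends in }s)=\tO(t^{-1/2}).
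\]
\end{lemma}

\begin{proof}
Until time $\sigma$ the scouts move freely and independently. Let $k$ be the third scout of $s$. On the event in question, $\sigma$ is the first time at which the other two are near, and that time is independent of $k$. If $k$ is not rigid, Lemma~\ref{l:facts}(ii) gives the bound.

So let $k$ be rigid, and call the near pair $i,p$. The event forces both $X^i_\sigma-\sigma v_k$ and $X^p_\sigma-\sigma v_k$ to lie in given sets of bounded size. We distinguish five cases.

\begin{enumerate}
\item If $v_p\ne v_k$, the condition on $p$ holds at $O(1)$ times in expectation. At any such time that is at least $t$, the independent scout $i$ satisfies its condition with probability $O(t^{-1/2})$.
\item If $v_p=v_k\ne v_i$ and $p$ is not rigid, exchange the roles of $i$ and $p$.
\item If $v_p=v_k$ and $p$ is rigid, then $v_i-v_k\notin N_i$, since this is not a shuttle visit. The condition on $i$ then leaves only $O(1)$ values for $\sigma$, and each has probability $O(t^{-1/2})$.
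\item Suppose that $v_p=v_k=v_i$ and $N_p=N_i$. Condition on the increments of $i$ and $p$ after time $t$, for given states at time $t$. The gap $X^i_t-X^p_t$ then determines the first time from $t$ on at which the two are near. So each value of the gap leaves $O(1)$ possibilities for $(X^i_t,X^p_t)$, each of probability $O(1/t)$. W.h.p.\ the gap takes one of $\tO(\sqrt t)$ values.
\item Suppose that $v_p=v_k=v_i$ and $\{0\}\ne N_p\ne N_i$. Then $i$ and $p$ are not linked. As the configuration is not slack, both are linked to $k$. Relative to $k$ they stay in two thick lines with different directions, so they can be near only within a bounded distance of $k$. This is excluded if $C_1$ is large.\qedhere
\end{enumerate}
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:cheap}]
Fix the visiting scout $i$ and its class, with drift $v$ and noise space $N$. For an orthogonal projection $\pi$, a \emph{label} is a pair $(s,Q)$, where $s$ is a cheap shape and $Q$ is a unit cube in the range of $\pi$ within distance $RL$ of the origin. The label is \emph{realized} when the process has shape $s$ and $\pi(X^i)\in Q$. There are $O(\sqrt T/R)$ cheap shapes, so by Lemma~\ref{l:shape} the expected number of realized labels is $\tO(R\sqrt T)$.

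If $\dim(\R v+N)\le1$, project along a line containing $\R v+N$. The phase of the visit to $x$ ends by realizing a label whose cube is within $O(1)$ of $\pi(x)$. Each label thus accounts for $O(R)$ visits, as required.

Otherwise $\dim N=1$ and $v\notin N$. Let $\pi_1$ be the projection along $v$, and $\pi_2$ the projection along the plane $\R v+N$. The previous argument with $\pi_2$ shows that each end shape accounts for $\tO(R^4)$ visits. Since $R^4\le R^2\sqrt T$, this handles the $O(1)$ shapes of diameter at most $C_1$.

For the other end shapes, let $\sigma$ be the length of the phase that remains at time $H_x$. Give the visit to $x$ the label realized at the end of the phase, using $\pi_1$ if $\sigma\le R^2$ and $\pi_2$ otherwise. W.h.p.\ the cube is within distance $RL$ of the origin, by Lemma~\ref{l:facts}(i).

Given the history up to time $H_x$, we bound the probability of receiving the label $(s,Q)$ by a deterministic number $w(x,s,Q)$. We may take $w=0$ unless $x$ lies in a thick plane determined by $Q$. For $\pi_2$, Lemma~\ref{l:spread} allows $w=\tO(1/R)$. For $\pi_1$, put $a=\dist(\pi_1x,Q)$. W.h.p.\ reaching $Q$ requires $\sigma\ge ca^2/L$, so the lemma allows $w=\tO(1/(1+a))$. The thick plane contains $O(R^2)$ points of $\B_R$, and $O(R)$ of them for each integer part of $a$. In both cases,
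\[
\sum_{x\in\B_R}w(x,s,Q)=\tO(R).
\]
Therefore the expected number of visits whose label was already realized before time $H_x$ is at most $\tO(R)$ times the expected number of realized labels. Every other visit lies in a phase whose end realizes a label for the first time. By~\eqref{e:line}, each such phase contains $\tO(R)$ visits by $i$. Both contributions are $\tO(R^2\sqrt T)$.
\end{proof}

\subsection{Costly Shapes Are Too Rare}\label{s:costly}

Few epochs contain a costly shape, but one epoch may contain many phases. We therefore begin with a two-scout process. An \emph{excursion} is the interval between two consecutive times at which the two scouts are near. A near pair shape is \emph{narrow} if the scouts are linked in every configuration reachable from it in which they are settled and not near. Every near pair shape that is reachable from a narrow one is narrow.

In the next lemma we count only the points reached by a scout with $\dim N\le1$ at times when the two scouts are more than $L^{10}$ apart. Such a time is \emph{idle} if this scout has zero drift and the current excursion began in a narrow shape.

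\begin{lemma}\label{l:pair}
Run a two-scout process from a near pair shape until death.
\begin{enumerate}
\item[(a)] The expected number of points of $\B_R$ reached at times that are not idle is $\tO(RT^\eta)$.
\item[(b)] Suppose that the initial shape is narrow, and let $1\le\tau\le T$. W.h.p., the idle times among any $\tau$ consecutive steps reach $\tO(\sqrt\tau)$ points. W.h.p., during the first $\tau$ steps the pair shape stays in a fixed set of size $\tO(\sqrt\tau)$.
\end{enumerate}
\end{lemma}

\begin{proof}
From a near pair shape that is not narrow, a path of bounded length leads to two settled scouts that are neither near nor linked. By Lemma~\ref{l:avoid}, the process then dies before they meet with probability at least $cT^{-\eta}$. So the expected number of meetings before a narrow shape occurs is $O(T^\eta)$. By~\eqref{e:line}, this part of the run contributes $\tO(RT^\eta)$ points.

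From now on we start from a narrow shape, ignore death, and consider the first $TL$ steps. The near pair shapes form a finite Markov chain. By Lemma~\ref{l:facts}, the length $\sigma$ of an excursion satisfies $\bbP(\sigma>t)\le C/\sqrt t$. W.h.p.\ a ballistic link keeps the distance at $O(L)$. Hence an excursion that reaches distance $L^{10}$ is diffusively linked once the scouts have settled. This already gives the last claim of (b), because the gap then lies in one of finitely many thick lines and has norm $\tO(\sqrt\tau)$.

Suppose that a diffusive link between scouts that are not near is reachable. Then a path of bounded length reaches a link with the same two classes and distance at least $2L_0$. From there, by Lemma~\ref{l:facts}(iii), there is a constant $K$ such that
\begin{equation}\label{e:tail}
\bbP(t\le\text{remaining length of the excursion}\le Kt)\ge c/\sqrt t\qquad\text{for all large }t.
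\end{equation}
So in any $\tau$ steps, the expected number of excursions that begin while such a link is reachable is $O(\sqrt\tau)$. W.h.p.\ the idle times of each of them reach $\tO(\sqrt{\min\{\sigma,\tau\}})$ points in these steps, and this has mean $\tO(1)$. An excursion already in progress adds $\tO(\sqrt\tau)$ points. The total has mean $\tO(\sqrt\tau)$ from every starting configuration, which proves (b).

It remains to count, for (a), the diffusively linked excursions with a common drift $v\ne0$. Transient near shapes begin $O(1)$ excursions in expectation, and each contributes $\tO(R)$ points. So start from a recurrent near shape, and cut the run into independent cycles at the returns to it. A cycle has $O(1)$ excursions in expectation. Fix a pair of classes that occurs in such a link, and a coordinate in which its drift $v$ does not vanish. Let $\Delta$ be the displacement of a cycle in this coordinate.

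A cycle may consist of a fixed path, the excursion in~\eqref{e:tail}, and a return path of bounded length. Hence $\bbP(t\le|\Delta|\le K't)\ge c/\sqrt t$ for a constant $K'$ and all large $t$. Let $\varphi$ be the characteristic function of $\Delta$, and $\Delta'$ an independent copy of $\Delta$. Taking $t=1/(K'|\theta|)$ gives, for $|\theta|$ below some constant $\theta_0$,
\[
1-|\varphi(\theta)|^2=\E\big(1-\cos\theta(\Delta-\Delta')\big)\ge c\sqrt{|\theta|}.
\]
By Esseen's inequality~\cite{Esseen}, the displacement of $m$ cycles takes any given value with probability at most $C\int_{-\theta_0}^{\theta_0}|\varphi|^m=O(m^{-2})$. The next cycle is independent of this displacement. So an excursion of length $\sigma$ in that cycle spends an expected time $O(R\sigma/m^2)$ in $\B_R$, given its path. By~\eqref{e:line} it also contributes at most $\tO(R)$ points. Its expected contribution is therefore
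\[
\tO(R)\,\E\min\{1,\sigma/m^2\}=\tO(R/m).
\]
Summing over $m\le TL$ completes the proof of (a).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:costly}]
Fix the third scout $k$ of the end shape. The phase lies within a $k$-epoch, and by Lemma~\ref{l:cost} at most $R\sqrt T$ such epochs occur in expectation. In each of them, scout $k$ makes $\tO(R)$ ordinary visits, and the first phase with such an end shape contains $\tO(R)$ ordinary visits. After that phase, Lemma~\ref{l:pair}(a) applies to the other two scouts. Apart from the ordinary visits at idle times, we get $\tO(R^2T^{1/2+\eta})$ in total.

Those visits lie in \emph{narrow periods}, by which we mean the parts of $k$-epochs that begin when the other two scouts are first in a narrow shape. Put $\tau=\lceil T/R^4\rceil$. By Lemma~\ref{l:pair}(b), a period of length $D\ge\tau$ contains $\tO(D/\sqrt\tau)$ of them. These periods together contribute $\tO(T/\sqrt\tau)=\tO(R^2\sqrt T)$. A shorter period that is ended by death contributes $\tO(\sqrt\tau)$.

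Every other period ends when $k$ meets one of the two scouts, and by Lemma~\ref{l:pair}(b) it ends in one of $\tO(\sqrt\tau)$ shapes. At an ordinary idle visit to $x$, the two scouts have zero drift and are linked along some line $\ell$. The configuration is not slack, so $k$ is linked to one of them, along a line $\ell'\supseteq\R v_k+N_k$. Thus $x$ lies within a bounded distance of $X^k+\ell+\ell'$, and this remains true until the period ends. There are finitely many choices of $\ell$ and $\ell'$. Apply Lemma~\ref{l:shape} to scout $k$ and the projection along $\ell+\ell'$. For each end shape we get $O(R^2)$ thick planes in expectation, each with $O(R^2)$ points of $\B_R$. The total is $\tO(R^4\sqrt\tau)=\tO(R^2\sqrt T)$.
\end{proof}

\section{Random Walk Estimates}\label{s:rw}

\subsection{Free Motion}

We first record some standard facts.

\begin{lemma}\label{l:facts}
Let $Z_t$ be the displacement of a settled free scout, or the change in the gap between two such scouts. Let $v$ be its drift and $N$ its noise space.
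\begin{enumerate}
\item[(i)] The process $Z_t-tv$ stays within a bounded distance of $N$, and $\bbP(\|Z_t-tv\|>a)\le Ce^{-ca^2/t}$. Under diffusive scaling it converges to a Brownian motion that is nondegenerate in $N$. If $v\neq0$, the expected time that $Z$ spends in a set of diameter $\rho\ge1$ is $O(\rho)$.
\item[(ii)] For all $y$, $\bbP(Z_t=y)\le Ct^{-\dim N/2}$. If $\dim N\ge2$ and $\ell$ is a fixed line, then $\bbP(\dist(Z_t-y,\ell)\le\rho)\le C\rho/\sqrt t$ for all $y$ and $\rho\ge1$.
\item[(iii)] Let $v=0$ and $\dim N=1$, let $y\neq0$ be within $2C_0$ of $N$, and let $\sigma$ be the first time at which $\|y+Z_t\|\le L_0$. Then $\bbP(\sigma>t)\le C\|y\|/\sqrt t$, and the expected time spent at any one point before $\sigma$ is $O(\|y\|)$. If $L_0$ is large and $\|y\|\ge2L_0$, then also $\bbP(\sigma>t)\ge c/\sqrt t$.
\end{enumerate}
\end{lemma}

Indeed, solving the Poisson equation of the finite chain writes $Z_t-tv$ as a martingale with bounded increments in $N$, plus a bounded term. Part (i) then follows from Azuma's inequality and the martingale invariance principle, and part (iii) consists of the usual gambler's ruin estimates (see~\cite[Chapter~5]{LL}). For (ii), except with exponentially small probability the path contains $ct$ cycles that can be exchanged for other cycles of the same length, for each of $\dim N$ independent directions. One conditions on everything else and uses the bound on the largest atom of a binomial law.

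\subsection{The Range of a Walk in a Ball}

The point of the next bound is that its constant does not depend on the step distribution.

\begin{lemma}\label{l:range}
Consider a random walk in $\R^n$ with independent identically distributed steps, where each step is replaced by killing with some positive probability. Tile $\R^n$ by unit cubes. The expected number of visited cubes that meet a given ball of radius $R\ge1$ is at most $C_nR^2$.
\end{lemma}

\begin{proof}
Let $U$ be the Green measure of the walk started at $0$. After entering a cube, the walk spends an expected time at least $U([-1,1]^n)$ within distance $1$ of that cube. Restarting the walk when it first comes close to the ball, we see that it is enough to prove
\[
U([-\rho,\rho]^n)\le C\rho^2\,U([-1,1]^n)\qquad\text{for integers }\rho\ge1.
\]
Let $\varphi$ be the characteristic function of the defective step law, and $h=\operatorname{Re}\frac1{1-\varphi}>0$. Apply Parseval's identity to the test functions $\prod_j\big(\frac{\sin(y_j/2\rho)}{y_j/2\rho}\big)^2$ and $\prod_j(1-|y_j|)_+$. For every integer $k\in[\rho,2\rho]$ we get
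\[
U([-\rho,\rho]^n)\le C\rho^n\!\int_{\|\theta\|\le1/\rho}\!h(\theta)\,d\theta,\qquad
U([-1,1]^n)\ge c\!\int_{\|\theta\|\le2}\!h\ge c\rho^n\!\int_{\|\theta\|\le1/\rho}\!h(k\theta)\,d\theta .
\]
So it suffices to show, for each $\theta$, that the average of $h(k\theta)$ over these $k$ is at least $c\rho^{-2}h(\theta)$.

Let $\delta$ be the killing probability. Let $x\in[-\pi,\pi]$ be the scalar product of $\theta$ with the step, reduced modulo $2\pi$, and put $x=0$ on killing. Define
\[
a_k=\delta+\E(1-\cos kx),\qquad b_k=\E\sin kx,\qquad A=\delta+\E\min\{1,\rho^2x^2\},
\]
so that $h(k\theta)=a_k/(a_k^2+b_k^2)$. We have $ca_1\le A\le C\rho^2a_1$. For $k\in[\rho,2\rho]$ we have $a_k\le CA$, while the average of $a_k$ is at least $cA$. Moreover $|\sin kx-k\sin x|\le C\rho|x|\min\{1,\rho|x|\}$, so the Cauchy--Schwarz inequality gives $|b_k|\le2\rho|b_1|+C\rho\sqrt{a_1A}$. Therefore
\[
a_k^2+b_k^2\le C\rho^2(b_1^2+a_1A)\le C\rho^2\frac A{a_1}(a_1^2+b_1^2).
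\]
Dividing the average of $a_k$ by the right side gives the claim.
\end{proof}

\subsection{Scouts That Avoid Each Other}

\begin{lemma}\label{l:avoid}
The following holds if $L_0$ is large enough. Let up to three settled scouts move freely and independently. Consider a collection of pairs among them, none of which is near or ballistically linked. The probability that no pair of the collection meets in the first $t\ge1$ steps is at least $ct^{-\eta}$ if none of these pairs is linked, and at least $ct^{-1/2-\eta}$ if exactly one is.
\end{lemma}

\begin{proof}
Pairs with $\dim E_{ij}\le1$ whose gap is farther than $C_0$ from $E_{ij}$ never meet, and we discard them. Every other unlinked pair either has $\dim E_{ij}\ge2$, or is drifting apart along a line. Fix a large $K$ and then a small $\kappa>0$. Call a configuration \emph{$r$-good} if the pairs with $\dim E_{ij}\ge2$ are at distance at least $\kappa r$, and the others at distance at least $r$, with their gaps on their initial sides. Run $K^2r^2$ steps from an $r$-good configuration. The following estimates are uniform as $r\to\infty$.

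A pair that drifts apart avoids meeting and ends at distance at least $Kr$ with probability $1-o(1)$. The linked pair, if there is one, does so with probability at least $2c_1/K$, where $c_1>0$ does not depend on $K$. This follows from the invariance principle.

A pair with $\dim E_{ij}\ge2$ has nonzero noise, so it ends at distance less than $\kappa Kr$ with probability $O(\kappa)+o(1)$. It also meets with probability $o(1)$. If its gap has zero drift, this is because Brownian motion in two or more dimensions does not hit points. Suppose that the drift is nonzero. A meeting can occur only at a time $t\ge\kappa r/2$. Up to a negligible probability, this time lies in a deterministic window, whose length is $O(1)$ if the noise space is a line and $O(\sqrt t\log t)$ otherwise. Lemma~\ref{l:facts}(ii) then gives the bound $o(1)$.

So for small $\kappa$ and large $r$ we reach a $Kr$-good configuration without a meeting, with probability at least $\frac12$ if there is no link and at least $c_1/K$ if there is one. Iterate this from $r=L_0$. After $m$ iterations at least $K^{2m}$ steps have passed, and the two bounds follow if $K$ is large in terms of $\eta$.
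\end{proof}

\section{Matching Protocols on $\Z^d$}\label{s:upper}

We now prove Theorem~A(b) for $d\ge3$. The case $d=2$ follows from Theorem~B. Points of $\Z^d$ are written as $(z,y)$, with $z\in\Z$ and $y\in\Z^{d-1}$.

\subsection{Three Scouts Can Carry a Counter}

\begin{lemma}\label{l:machine}
Three scouts can run any program with finite control, a counter $n\ge1$ and a location $y\in\Z^{d-1}$, that uses the following instructions.
\begin{enumerate}
\item Add a constant to $n$, or multiply $n$ by a rational constant, provided that the result is a positive integer.
\item Read $n$ modulo a constant.
\item Add one of the vectors $\pm e_j$ to $y$.
\item Hit all points $(z,y)$ with $|z|\le n$.
\item Toss a coin whose success probability is a constant or $1/n$.
\end{enumerate}
The first four instructions are deterministic and take time $O(n)$. The last takes expected time $O(n)$.
\end{lemma}

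\begin{proof}
Between instructions, scout 1 is at $(0,y)$ and scouts 2 and 3 are at $(n,y)$. Instructions 1--3 are essentially those of~\cite{DNOP,BPU}. To add a constant, scouts 2 and 3 walk together. For instructions 2 and 3, scout 2 walks to scout 1 and back, counting its steps or announcing the shift.

To multiply by a rational $\alpha$ of either sign, fix an integer $\ell\ge|\alpha|+1$. Scout 3 moves with velocity $(\alpha-1)/(\ell+1)$. Scout 2 walks to scout 1 at unit speed, and then moves with velocity $\alpha/\ell$. Each of them keeps the fractional part of its position in its state. After scout 2 has reached scout 1, the two positions agree exactly once, namely at time $(\ell+1)n$ and at the point $\alpha n$. Doing this twice with $\alpha=-1$ implements instruction 4.

For the coin $1/n$, scout 2 goes to $(1,y)$ and performs a simple random walk on the line until it meets another scout. That scout is scout 3 with probability $1/n$, and the walk takes $n-1$ steps in expectation.
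\end{proof}

\subsection{One Counter Can Trace a Curve}\label{s:curve}

Let $b\ge3$ be odd, and let $G$ be the group of signed permutations of the coordinates of $\Z^{d-1}$. Let $Y\subset\Z^{d-1}$ be a $G$-invariant set that is covered by a closed nearest-neighbor walk from $0$ of length $\lambda$. Choose $M\equiv1\pmod{60}$ of order $\lambda+b$, with $M\ge\max\{30\lambda+61,\,2b,\,1000\}$. Put $j_0=M-(M-1)/30$.

There is a nearest-neighbor walk from $0$ with $M$ steps and the following properties:
\begin{itemize}
\item its first and last steps are $e_1$;
\item after $j_0$ steps it is at $be_1$;
\item its remaining steps form a closed walk that covers $be_1+Y$.
\end{itemize}
Indeed, $j_0$ and $b$ are odd and $M-j_0$ is even, so both parts can be padded with back-and-forth steps. Write the steps as $g_0e_1,\dots,g_{M-1}e_1$, where $g_j\in G$ and $g_0=g_{M-1}=I$.

The program keeps an \emph{orientation} $h\in G$ in its finite control, and starts with $n=1$ and $y=0$. One \emph{move} consists of the following actions.
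\begin{enumerate}
\item Set $y\leftarrow y+he_1$ and $n\leftarrow n+30$, and execute instruction 4.
\item Write $n=M^km$ with $M\nmid m$. Find $j\in\{1,\dots,M-1\}$ with $m\equiv30j\pmod M$, and set $h\leftarrow hg_{j-1}^{-1}g_j$.
\end{enumerate}
Between moves $n\equiv1\pmod{30}$, so $m$ is prime to $2$, $3$ and $5$. To find $j$, replace the factors $M$ of the counter by factors $2$ one at a time, while tracking $2^k$ modulo $M$. Then read $2^km$ modulo $M$, and change the factors $2$ back. The values of the counter form a geometric sequence, so a move takes time $O(n)$.

A \emph{pass of level $K$} is the sequence of moves that takes $n$ from $M^K$ to $M^{K+1}$. It takes time $O(M^{2K})$, with a constant that depends on $M$.

\begin{lemma}\label{l:pass}
A pass of level $K$ that starts at location $y_0$, with any orientation, ends at $y_0$. It hits all points $(z,y)$ with $|z|\le M^K$ and $y\in y_0+Y+bY+\dots+b^KY$.
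\end{lemma}

\begin{proof}
A \emph{$k$-block} is the sequence of moves that takes $n$ from $M^kc$ to $M^k(c+30)$, where $c\equiv1\pmod{30}$. We claim that a $k$-block begun with orientation $h$ has displacement $b^khe_1$, and has orientation $h$ just before its last update. This is clear for $k=0$.

For $k\ge1$, the block consists of $M$ blocks of level $k-1$. These are separated by the values $n=M^{k-1}(Mc+30j)$ for $1\le j<M$, and at the $j$-th of these values the update multiplies by $g_{j-1}^{-1}g_j$. By induction, the smaller blocks begin with the orientations $hg_0,\dots,hg_{M-1}$, and the claim follows. Since $hY=Y$, we also see that a $k$-block ending at $y$ contains $(k-1)$-blocks ending at all points of $y+b^{k-1}Y$.

The pass consists of the $K$-blocks with $c=-29M+30j$ for $j_0\le j<M$. In the same way, they begin with the orientations $h'g_{j_0},\dots,h'g_{M-1}$ for some $h'\in G$. So they return to $y_0$, and their ends include all of $y_0+b^KY$. Descending through the levels proves the lemma.
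\end{proof}

\subsection{Random Scouts Can Tell When a Pass Ends}

To repeat a pass, the program must recognize powers of $M$ without destroying the counter.

\begin{lemma}\label{l:test}
Fix an integer $A\ge1$. There is a test that restores the counter $n\equiv1\pmod{30}$ and takes expected time $O(n)$. It answers ``no'' if $M^{4A}\nmid n$. Otherwise it decides whether $n$ is a power of $M$, with error probability at most $n^{-A}$.
\end{lemma}

\begin{proof}
Let $n=M^km$ with $M\nmid m$ and $k\ge4A$. Read $m$ modulo $M^{4A}$ as above, and answer ``no'' unless the residue is $1$. Now either $m=1$ or $m>M^{4A}$.

Change the counter to $6^km$. From now on it has the form $Fm$ with $F=2^i3^{2k-i}$. We can toss a coin with success probability $1/F$. To do so, change the factors $2$ into factors $5$ one at a time, tossing a fair coin for each, and change them back. Then treat the factors $3$ in the same way, with coins of probability $\frac13$. Instruction 5 provides a second coin, with success probability $1/(Fm)$.

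Repeatedly choose the first or the second coin, with odds $1:M^A$, and toss it. Multiply the counter by $\frac32$ when the first coin succeeds, and by $\frac23$ when the second does. Stop when $i\in\{0,2k\}$, answer ``yes'' if $i=2k$, and restore $n$.

The exponent $i$ performs a walk from $k$ whose odds of going down rather than up are $m:M^A$. If $m=1$, the answer is wrong with probability at most $M^{-Ak}=n^{-A}$. If $m>M^{4A}$, it is wrong with probability at most $(M^A/m)^k\le m^{-3k/4}\le n^{-A}$. In expectation the walk makes $O(k)$ steps, a step needs $O(9^k)$ tosses, and a toss takes time $O(k\,25^km)$. The total is $O(n)$ because $M\ge1000$.
\end{proof}

\subsection{A Sparse Curve and a Random Shift Cover the Space}

Let $r=1$ if $d=3$, and $r=2$ if $d\ge4$. Fix a small $\delta>0$ and then a large odd $b$, and put
\[
a=\lceil b^{1-\delta}\rceil,\qquad J=\lceil\log^3b\rceil,\qquad A=300d.
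\]
Let $Y'$ be the set of integer points of $[-b/2,b/2]^{d-1}$ whose last $r$ coordinates are multiples of $a$, and let $Y=GY'$. The set $Y'$ consists of $O(b^{r\delta})$ parallel cubes of dimension $d-1-r\ge1$. So we can take $M\le C_d\,b^{d-1-r+r\delta}\le b^d$. With $T_K:=b^{rK}M^{2K}$, we have for large $b$
\begin{equation}\label{e:TK}
T_K\le b^{(\gamma(d)+5\delta)K}.
\end{equation}

The protocol performs moves forever, and runs the test after each move. It divides time into \emph{stages}, which it counts modulo $J$. Whenever the test answers ``yes'', with $n=M^{K+1}m$ and $M\nmid m$, it does the following.
\begin{enumerate}
\item It shifts $y$ by a unit vector in the last $r$ coordinates. For $r=2$ the vector is uniformly random. For $r=1$ its sign is chosen at random once per stage.
\item It ends the stage with probability $(ab^K)^{-r}$. This coin is tossed while the factors $M$ are changed into factors $2$ and back.
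\item It divides $n$ by $M$, unless the stage count has just returned to $0$.
\end{enumerate}
If the test makes no errors, the levels below $4A-1$ are passed once each. At every higher level $K$ there is a \emph{round} of $J$ stages. Each stage consists of a geometric number of passes of level $K$, with mean $(ab^K)^r$. A round takes expected time $O(T_K)$.

\begin{lemma}\label{l:stage}
Let $x=(z,x')$ with $|z|\le b^K$. In the absence of errors, a stage of level $K$ that starts with $\|x'-y\|\le b^{K+1}/4$ hits $x$ with probability at least $c/\log b$, where $c>0$ is absolute.
\end{lemma}

\begin{proof}
Let $I=\Z\cap[-b/2a,b/2a]$ and $W=aI+baI+\dots+b^KaI$. By Lemma~\ref{l:pass}, a pass hits $x$ if the last $r$ coordinates of $x'-y$ form a point of $W^r$. Let $w$ be the value of these coordinates at the start of the stage. Fixing the leading digits suitably gives a subset $Z\subset W^r$ all of whose points are within $2ab^K$ of $w$. If $r=1$, the shifts head toward a point of $Z$ and reach it with probability bounded below.

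If $r=2$, the shifts form a planar simple random walk, killed at rate $1/t$ with $t=(ab^K)^2$. Its Green function $g$ satisfies (see~\cite{LL})
\[
g(w,u)\ge c\quad(u\in Z),\qquad g(u,u')\le C\log\Big(2+\frac{\sqrt t}{1+\|u-u'\|}\Big).
\]
Fix $u\in Z$. At most a fraction $2^{-j}$ of the points $u'\in Z$ share the next $j$ digits with $u$. If $u'$ first differs from $u$ in the digit of $b^{K-j}$, then $\|u-u'\|\ge b^{K-j}$, and so $g(u,u')\le Cj\log b$. Also $g(u,u)\le C(K+1)\log b$. Hence $\sum_{u'\in Z}g(u,u')\le C|Z|\log b$. The expected time spent in $Z$ is at least $c|Z|$, so $Z$ is hit with probability at least $c/\log b$.
\end{proof}

\begin{proof}[Proof of Theorem~A(b)]
Say that the program is at level $K$ if $M^K\le n<M^{K+1}$ at the start of the current move. Errors are possible only at levels $K\ge4A-1$. There, a round makes at most $J(ab^K)^rM^{K+1}$ tests in expectation, so it contains an error with probability at most $M^{-AK/2}$.

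From any state at level $K$, within expected time $O(T_K)$ either the level increases or an error occurs. An error changes the level by at most one. So the level dominates a random walk with positive drift, and from any state at level at most $K$ it exceeds $K$ within expected time $O(KT_K)$. By the Markov property,
\begin{equation}\label{e:time}
\bbP(\text{the level has not exceeded $K$ by time }\ell KT_K)\le Ce^{-c\ell}\qquad(\ell\ge1).
\end{equation}

Fix $x=(z,x')$. Let $K$ be large, with $K_0:=\lceil(1-\delta)K\rceil\ge\log_b\|x\|$, and put $K_1=\lfloor K/10d\rfloor$. We have $T_{K_1}\le b^{K/3}$. So by~\eqref{e:time}, except with probability $T_K^{-3}$, level $K_1$ is first reached by time $b^{K/2}$, and then $\|y\|\le b^{K/2}$. The rounds $K_1,\dots,K$ that follow contain an error with probability at most $2M^{-AK_1/2}\le T_K^{-3}$. We may therefore analyze these rounds as if the test were exact.

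Let $b^{j+1}D_j$ be the largest displacement produced by the shifts during round $j$. The $D_j$ are independent. The largest displacement in one stage has an exponential tail on the scale $ab^j$. Hence, with $\theta=b^{\delta/2}$ and $b$ large,
\[
\E e^{\theta D_j}\le(1+C\theta a/b)^J\le2.
\]
Call a round $j\in(K_0,K]$ \emph{good} if $\sum_{K_1\le i\le j}D_ib^{i-j}\le\frac15$. Every stage of a good round starts within the range required by Lemma~\ref{l:stage}. If half of these rounds are not good, then $\sum_iD_i\ge(K-K_0)/20$. This has probability at most $2^Ke^{-\theta(K-K_0)/20}$. Otherwise, at least $J(K-K_0)/2$ stages start within range. By Lemma~\ref{l:stage}, the probability that this happens and all of them miss $x$ is at most $e^{-c(K-K_0)\log^2b}$. For large $b$ and $K$, both bounds are less than $T_K^{-3}$.

Together with~\eqref{e:time}, this gives $\bbP(H_x>K^3T_K)=O(T_K^{-3})$ for all large $K\ge(\log_b\|x\|)/(1-\delta)$. Summing over $K$ shows that $\E H_x=O(K^3T_K)$ for the least such $K$. By~\eqref{e:TK}, this is $O(\|x\|^{\gamma(d)+\varepsilon})$ if $\delta$ is small enough.
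\end{proof}

\section{Three Deterministic Scouts on $\Z^d$}\label{s:det}

Both halves of the argument become much shorter without randomness.

\begin{proof}[Proof of Theorem~B]
For the upper bound, apply Section~\ref{s:curve} with $Y=\Z^{d-1}\cap[-b/2,b/2]^{d-1}$, so that $M\le C_d\,b^{d-1}$. The protocol simply performs moves forever. By Lemma~\ref{l:pass}, every pass starts at $y=0$, and the pass of level $K$ hits all of $\B_{b^K}$. This pass ends by time $O(M^{2K})$. Hence $H_x=O(\|x\|^{2\log M/\log b})$, and the exponent is at most $2d-2+\varepsilon$ for large $b$.

For the lower bound, we show that three deterministic scouts hit $O(R\sqrt T)$ points of $\B_R$ by time $T\ge1$. If a shape repeats, the run is eventually periodic up to translation, and only $O(R)$ points of $\B_R$ are ever hit. So assume that no shape repeats.

Put $t_0=0$. At time $t_j$ choose two scouts that share a point, and let $t_{j+1}$ be the next time at which the remaining scout is not alone. Between these times, that scout and the pair evolve separately. Up to translation, each has finitely many possible runs. In each run every scout moves eventually periodically: either the pair meets infinitely often and repeats a pair shape, or both move freely after a last meeting. So each scout stays in a thick line, and each interval $[t_j,t_{j+1}]$ contributes $O(R)$ points.

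As in Lemma~\ref{l:cost}, only $O(\sqrt T)$ shapes at time $t_j$ can lead to $t_{j+1}-t_j\le\sqrt T$, and each of them occurs at most once. At most $\sqrt T+1$ longer intervals begin by time $T$. Thus $O(R\sqrt T)$ points are hit, and covering $\B_R$ requires $T=\Omega(R^{2d-2})$.
\end{proof}

\end{document}
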